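\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\ARL}{ARL}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\title{Optimal Control Charts with Guaranteed Conditional Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the in-control state is estimated, control charts are often adjusted so that their conditional average run length reaches a target with a prescribed probability. The adjustment delays detection. We determine how much of this delay is unavoidable, optimising over all monitoring schemes. For location families with a strictly log-concave density the answer is exact, for every sample size $n$ and every target: estimation is equivalent to reducing the shift by an explicit amount. In particular, the bootstrap-adjusted CUSUM chart of Gandy and Kval\o y is exactly optimal for a normal mean. For regular parametric, nonparametric and regression models we prove that their adjustment is valid uniformly in the target, and that no scheme improves on its loss of order $n^{-1/2}$. For multivariate normal shifts of unknown direction we find the sharp constant for large targets, for every $n$ and every dimension.
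\end{abstract}

\section{Introduction}

If the distributions before and after a change are known, no stopping rule has a smaller worst-case detection delay than a CUSUM chart (Page, 1954) with the same in-control average run length (ARL). Lorden (1971) proved this asymptotically and Moustakides (1986) exactly. In applications the in-control distribution is estimated from $n$ past observations, and the ARL of the resulting chart varies widely with these observations (Jensen et al., 2006).

A standard remedy is to require that the ARL, conditional on the past observations, is at least $\gamma$ with probability $1-\alpha$. Albers and Kallenberg (2004) studied such requirements for Shewhart charts. Gandy and Kval\o y (2013) proposed a general bootstrap adjustment of the threshold. The guarantee costs detection speed, and this cost has been examined numerically for particular charts (Saleh et al., 2016; Does et al., 2020). Schemes that update the estimates during monitoring have been designed to reduce it (Capizzi and Masarotto, 2020; Huberts et al., 2022). Such comparisons cannot tell how much of the cost is due to the chosen chart and how much to the lack of data. That is the question of this paper.

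As an illustration, let the observations be $N(\mu,1)$ in control and $N(\mu+\Delta,1)$ out of control, with $\mu$ unknown. Write $W^*(\Delta,\gamma)$ for the optimal delay when $\mu$ is known, and $z_\alpha$ for the upper $\alpha$-quantile of $N(0,1)$. Among all schemes with the above guarantee, the smallest conditional delay that can be achieved with probability $1-\beta$ turns out to be exactly
\begin{equation}\label{eq:intro}
W^*\Bigl(\Delta-\frac{z_\alpha+z_\beta}{\sqrt n},\,\gamma\Bigr),
\end{equation}
whenever the reduced shift is positive. For $\alpha=\beta$ the bootstrap-adjusted CUSUM chart attains this value. If the reduced shift is negative, no scheme beats raising alarms at random. Take $\Delta=1$ and $\alpha=\beta=0.1$. Then nothing can be achieved with $n\le6$. For large $\gamma$, estimation multiplies the delay by $2.46$ if $n=50$ and by $1.28$ if $n=500$.

Earlier optimality results for an unknown in-control state are mostly asymptotic in $\gamma$, and they use other false alarm constraints; see Pollak and Siegmund (1991), Mei (2006), Ram and Ramdas (2026) and Bhattacharyya and Ramdas (2026). Shaer et al.\ (2026) control false alarms conditionally on a reference sample and give upper bounds on the delay. The closest exact result is due to Unnikrishnan et al.\ (2011). They show that a CUSUM chart for least favourable distributions is minimax when two stochastically ordered classes are given in advance. Our exact solution applies such a chart to classes chosen from the data by the interval estimate of Huber (1968). The new point is that no other use of the data does better. To our knowledge, optimality under the conditional guarantee has not been established before.

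We then leave the one-parameter setting. Gandy and Kval\o y verified the differentiability needed for their bootstrap for false alarm probabilities over a fixed horizon. They did not treat the ARL, and they left the regression case as a conjecture. We prove validity of the ARL calibration of CUSUM charts, including regression examples, for targets that may grow arbitrarily fast with $n$. This covers situations in which estimation changes the ARL by an unbounded factor. We also prove a matching lower bound on the delay of all schemes. Finally, for $p$-variate shifts of unknown direction, an isoperimetric inequality gives an analogue of \eqref{eq:intro}. It shows that detection needs $n$ of order $\sqrt p/\Delta^2$, whereas a bounded loss needs $n$ of order $p/\Delta^2$.

Section~\ref{sec:hom} contains the exact results and Section~\ref{sec:gen} the theory for general models. Regression models are treated in Section~\ref{sec:reg} and multivariate observations in Section~\ref{sec:multi}. Section~\ref{sec:disc} discusses the scope of the results. Most proofs are in the Appendix.

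\section{Monitoring homogeneous observations}\label{sec:hom}

\subsection{General idea}

The past observations $X_{-n},\dots,X_{-1}$ are independent with an unknown distribution $P$ from a model $\mathcal P$. We write $D$ for these observations together with an independent randomisation variable. The monitored observations $X_1,X_2,\dots$ are independent of $D$ and of each other. They follow $P$ up to an unknown time and $Q$ afterwards. All distributions of a single observation are assumed to be mutually absolutely continuous. Throughout, $\gamma>1$, $\alpha,\beta>0$ and $\alpha+\beta<1$.

A \emph{chart} is a stopping time $\tau\ge1$ of the monitored observations. Its expectation when they all follow $P$ is $\ARL(P;\tau)$. Its delay in the sense of Lorden is
\[
W(Q;\tau)=\sup_{k\ge0}\esssup\E\bigl[(\tau-k)^+\mid X_1,\dots,X_k\bigr],\qquad X_{k+1},X_{k+2},\ldots\sim Q .
\]
This does not depend on $P$. For a CUSUM chart it is the usual out-of-control ARL. Put
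\[
W^*(P,Q,\gamma)=\inf\{W(Q;\tau):\ARL(P;\tau)\ge\gamma\},
\]
and note that $W^*(Q,Q,\gamma)\ge\gamma$.

We use two classical results. By Moustakides (1986), if $(dQ/dP)(X_1)$ has no atoms, the infimum is attained by the CUSUM chart
\begin{equation}\label{eq:cusum}
S_t=\max(S_{t-1},0)+\log\frac{dQ}{dP}(X_t),\quad S_0=0,\qquad \tau=\inf\{t\ge1:S_t\ge c\},
\end{equation}
with $c\in\R$ chosen so that $\ARL(P;\tau)=\gamma$. By Lorden (1971), this threshold satisfies $c\le\log\gamma$, and $W^*(P,Q,\gamma)\sim(\log\gamma)/I$ as $\gamma\to\infty$ if $I=\E_Q\log(dQ/dP)\in(0,\infty)$.

A \emph{scheme} is any measurable rule that assigns a chart $\tau_D$ to the past data. This includes self-starting charts and charts that update their estimates. The scheme is \emph{guaranteed} if
\begin{equation}\label{eq:guar}
\Prob_P\bigl(\ARL(P;\tau_D)\ge\gamma\bigr)\ge1-\alpha\qquad\text{for all }P\in\mathcal P .
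\end{equation}
The conditional delay $W(Q;\tau_D)$ is random too, and we treat it in the same way. The \emph{guaranteed delay} of the scheme is
\[
w_\beta(P,Q)=\inf\bigl\{w:\Prob_P(W(Q;\tau_D)\le w)\ge1-\beta\bigr\}.
\]

Our lower bounds start from the observation that a guaranteed scheme defines a test of each $P'\in\mathcal P$. Let $\beta_n(P',P)$ be the smallest type II error of a level $\alpha$ test of $P'$ against $P$ based on $n$ observations.

\begin{lemma}\label{le:converse}
If $P,P'\in\mathcal P$ and $\beta_n(P',P)>\beta$, then every guaranteed scheme satisfies $w_\beta(P,Q)\ge W^*(P',Q,\gamma)$ for all $Q$.
\end{lemma}

\begin{proof}
Accept $P'$ if $\ARL(P';\tau_D)\ge\gamma$. This test has level $\alpha$, so under $P$ it accepts with probability greater than $\beta$. Whenever it accepts, $W(Q;\tau_D)\ge W^*(P',Q,\gamma)$.
\end{proof}

\subsection{Location and scale families}\label{sec:loc}

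Let $\mathcal P=\{P_\mu:\mu\in\R\}$, where $P_\mu$ has density $f(\cdot-\mu)$ and $\log f$ is finite and strictly concave on $\R$. The change is from $P_\mu$ to $P_{\mu+\Delta}$, with $\Delta>0$. Besides normal and logistic data, this covers, after taking logarithms, a change of scale in exponential data, in gamma or Weibull data with known shape, and in normal data with known mean.

For $\delta>0$ the function $\ell_\delta(x)=\log\{f(x-\delta)/f(x)\}$ is continuous and strictly increasing. Write $W^*(\delta,\gamma)=W^*(P_0,P_\delta,\gamma)$. Let $h_n$ be the shift that $n$ observations can just distinguish from zero, that is, the solution of
\[
\beta_n(P_{h_n},P_0)=\beta,\qquad h_n>0 .
\]
It exists and is unique by Lemma~\ref{le:basic} in Appendix~\ref{app:exact}.

\begin{algorithm}[Optimal scheme]\label{alg}
Suppose that $h=h_n<\Delta$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $k$ be the $\alpha$-quantile of $\sum_{i=1}^n\ell_h(X_{-i})$ under $P_h$.
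\item Let $\tilde\mu$ be the solution of $\sum_{i=1}^n\ell_h(X_{-i}-\tilde\mu)=k$.
\item Run the CUSUM chart \eqref{eq:cusum} for $P_{\tilde\mu+h}$ against $P_{\tilde\mu+\Delta}$, with ARL $\gamma$ under $P_{\tilde\mu+h}$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:exact}
Let $n\ge1$ and $\gamma>1$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[a)] If $h_n<\Delta$, then every guaranteed scheme satisfies
\[
w_\beta(P_\mu,P_{\mu+\Delta})\ge W^*(\Delta-h_n,\gamma)\qquad\text{for every }\mu .
\]
Algorithm~\ref{alg} is guaranteed and attains equality for every $\mu$.
\item[b)] If $h_n>\Delta$, then every guaranteed scheme has $w_\beta(P_\mu,P_{\mu+\Delta})\ge\gamma$ for every $\mu$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. The result is stronger than a minimax statement: one scheme is best at each $\mu$, and its competitors need not be equivariant.

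\begin{remark}
For $N(\mu,1)$ data with past average $\hat\mu$ we get $h_n=(z_\alpha+z_\beta)/\sqrt n$ and $\tilde\mu=\hat\mu-z_\beta/\sqrt n$. This gives \eqref{eq:intro}. If $\alpha=\beta$, the optimal chart has, up to a factor, the increments $X_t-\hat\mu-\Delta/2$. Let $C(e)$ be the threshold that gives these increments the ARL $\gamma$ when $\mu-\hat\mu=e$. The optimal threshold is $C(z_\alpha/\sqrt n)$. The parametric bootstrap of Gandy and Kval\o y subtracts from $C(0)$ the $\alpha$-quantile of $C(0)-C(\hat\mu-\hat\mu^*)$. As $C$ is increasing, it also yields $C(z_\alpha/\sqrt n)$. They work with positive thresholds, which corresponds to $\gamma>1/\Phi(-(\Delta-h_n)/2)$. In this range their adjusted chart, with infinitely many bootstrap replications, is exactly optimal.
\end{remark}

\subsection{Other performance measures}

The ARL alone can be a poor summary of a run length (Ramdas, 2026). The reduction of the shift by $h_n$ is not tied to the ARL, or to Lorden's criterion. Fix arbitrary sequences $\pi_0(t),\pi_1(t)\in[0,1]$. Call a chart \emph{safe at $m$} if $\Prob(\tau\le t)\le\pi_0(t)$ for all $t$, and \emph{fast at $m$} if $\Prob(\tau\le t)\ge\pi_1(t)$ for all $t$, when all monitored observations follow $P_m$. Requirements on hitting probabilities and on run length quantiles are special cases.

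\begin{theorem}\label{th:rl}
In the setting of Section~\ref{sec:loc}, let $h_n<\Delta$. The following are equivalent.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[a)] There is a scheme such that, under every $P_\mu$, the chart $\tau_D$ is safe at $\mu$ with probability at least $1-\alpha$ and fast at $\mu+\Delta$ with probability at least $1-\beta$.
\item[b)] There is a chart that is safe at $0$ and fast at $\Delta-h_n$.
\end{itemize}
\end{theorem}

\section{General theory}\label{sec:gen}

We now show that in general regular models the bootstrap attains the bound of Lemma~\ref{le:converse} up to a relative error $o(n^{-1/2})$, however large the target is.

\subsection{Main theorem}

For a distribution $F$ on $\R$ we write $F(x)=F((-\infty,x))$. Let $L(F,c)$ be the ARL of the chart $S_t=\max(0,S_{t-1}+Y_t)$, $S_0=0$, with threshold $c>0$ and independent increments $Y_t\sim F$. Put $c(F,\gamma)=\inf\{c>0:L(F,c)\ge\gamma\}$.

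Consider CUSUM charts with increments $y_\xi(X_t)$, continuous in a parameter $\xi$ from an open subset of $\R^d$. Let $\hat P,\hat\xi$ be estimates and $\hat P^*,\hat\xi^*$ their bootstrap replicates. Fix $P\in\mathcal P$, let $\xi_0$ be the corresponding parameter, and put $y=y_{\xi_0}$. We assume that $\E_Pe^{\theta y}=1$ for some $\theta>0$, and define $Q$ by $dQ=e^{\theta y}dP$. If $y$ is a positive multiple of the log likelihood ratio, then $Q$ is the intended alternative. Otherwise it is the alternative to which the chart is in fact tuned.

Let $F_\xi,G_\xi,\hat F_\xi,\hat F^*_\xi$ be the distributions of $y_\xi$ under $P,Q,\hat P,\hat P^*$, and put $F=F_{\xi_0}$ and $G=G_{\xi_0}$. The adjusted chart $\hat\tau$ of Gandy and Kval\o y, with a log transform, has increments $y_{\hat\xi}(X_t)$ and threshold
\[
\hat c=c(\hat F_{\hat\xi},\gamma)\exp(-p^*_\alpha).
\]
Here $p^*_\alpha$ is the $\alpha$-quantile of $\log c(\hat F^*_{\hat\xi^*},\gamma)-\log c(\hat F_{\hat\xi^*},\gamma)$ given the past data. We assume that these quantities are measurable.

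Fix $\kappa>\theta$ and put
\[
\|H\|_\kappa=\sup_x\,(1\vee e^{\kappa x})|H(x)|,\qquad\|H\|_*=\sup_x\,(1+|x|)^3|H(x)| .
\]
A \emph{path} is a family $(P_u)_{0\le u\le u_0}$ in $\mathcal P$ with $P_0=P$ that is differentiable in quadratic mean at $0$ and has two further properties. The function $y^u=\theta^{-1}\log(dQ/dP_u)$ has no atoms. Moreover, $\E_Pe^{2\kappa y^u}$, $\E_{P_u}e^{2\kappa y^u}$ and $\E_{P_u}e^{2\kappa y_\xi}$ are bounded for $u\le u_0$ and $\xi$ near $\xi_0$. Fix a linear space of scores of paths, and let $\Pi$ be the projection onto its closure in $L^2(P)$.

The cost of estimation is described by $\sigma_\gamma=\|\Pi\psi_\gamma\|_{L^2(P)}$, where
\begin{equation}\label{eq:psi}
\psi_\gamma=\frac{\partial_c\log L(G,c)}{\partial_c\log L(F,c)}\cdot\frac{(U\otimes U)\{(s,s'):s+s'+y\ge c\}}{L(F,c)},\qquad \psi_\infty=\frac1I\,\frac{dQ}{dP}.
\end{equation}
Here $c=c(F,\gamma)$, and $U=\sum_{t\ge0}\Prob(S_t\in\cdot\,,\tau>t)$ is the in-control occupation measure of the chart. Both derivatives exist and are positive by Lemma~\ref{le:diff} in Appendix~\ref{app:main}.

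\begin{theorem}\label{th:main}
Let the targets satisfy $\gamma_n\to\gamma\in(1/P(y>0),\infty]$, and put $W_n^*=W^*(P,Q,\gamma_n)$. Assume the following.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[a)] $F$ has a continuous density $f$ that is positive on some interval $(0,\eta)$, with $xf(x)\to0$ as $x\to-\infty$ and $f(x)=O(e^{-\kappa x})$ as $x\to\infty$.
\item[b)] The maps $\xi\mapsto F_\xi-F$ and $\xi\mapsto G_\xi-G$ are differentiable at $\xi_0$ in $\|\cdot\|_\kappa$ and $\|\cdot\|_*$ respectively. Their derivatives $\dot F,\dot G$ are continuous in $x$.
\item[c)] $\sqrt n(\hat\xi-\xi_0)$ and $\sqrt n(\hat\xi^*-\xi_0)$ are bounded in probability.
\item[d)] In $\|\cdot\|_\kappa$, the process $Z_n(x)=n^{-1/2}\sum_i(\Pi1_{\{y<x\}})(X_{-i})$ converges in distribution to a tight $Z$ with continuous paths. There are processes $Z_n^*$ that converge to $Z$ conditionally on the data, in probability. For each $M$, uniformly in $|\xi-\xi_0|\le M/\sqrt n$,
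\[
\|\sqrt n(\hat F_\xi-F_\xi)-Z_n\|_\kappa+\|\sqrt n(\hat F^*_\xi-\hat F_\xi)-Z_n^*\|_\kappa=o_P(1).
\]
\item[e)] $\sigma_\gamma>0$.
\end{itemize}
Then the following hold.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] For every path and every $v\ge0$, with $u=v/\sqrt n$,
\[
\Prob_{P_u}\bigl(\ARL(P_u;\hat\tau)\ge\gamma_n\bigr)\to1-\alpha .
\]
\item[(ii)] Under $P$, $\sqrt n\,(W(Q;\hat\tau)/W_n^*-1)$ converges in distribution to $N(z_\alpha\sigma_\gamma,\sigma_\gamma^2)$. Hence the guaranteed delay of $\hat\tau$ is
\begin{equation}\label{eq:price}
W_n^*\Bigl(1+\frac{(z_\alpha+z_\beta)\sigma_\gamma+o(1)}{\sqrt n}\Bigr).
\end{equation}
\item[(iii)] Consider any sequence of schemes for which all the probabilities in (i) have lower limit at least $1-\alpha$. Its guaranteed delay $w_\beta(P,Q)$ is at least \eqref{eq:price}. This applies in particular to schemes satisfying \eqref{eq:guar}.
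\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:main}, and the differentiability results behind it are in Appendix~\ref{app:diff}. Conditions a)--d) concern a single increment, not run lengths. Condition d) says that $\hat P$ is efficient and that the bootstrap reproduces its error. The sequence $\gamma_n$ is arbitrary. So if e) holds for all $\gamma$, the convergence in (i) is uniform over all targets above any fixed $\gamma_0>1/P(y>0)$.

Condition e) is easy to check. By a), $U$ charges $\{0\}$ and every subinterval of $(0,c)$. Hence $\psi_\gamma$ is a nondecreasing function of $y$ that is not almost surely constant.

\subsection{Examples}

In both examples $y_\xi(x)=(x-\xi_1-\Delta/2)/\xi_2$, and $\hat\xi$ consists of the sample mean and standard deviation.

\subsubsection{Nonparametric bootstrap}\label{sec:np}

Let $\hat P$ be the empirical distribution, and let $\mathcal P$ contain all distributions equivalent to $P$. Suppose that $P$ has a finite fourth moment and that a) holds with some exponent $\kappa_1>2\theta$. Choose $\kappa\in(\theta,\kappa_1/2)$.

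As paths we take $dP_u=(1+ug(y))dP$, where $g$ and $g'$ are bounded and $\E_Pg(y)=0$. For small $u$, $y^u$ is a strictly increasing function of $y$, so it has no atoms. The scores are dense among the centred square integrable functions of $y$. On functions of $y$, therefore, $\Pi$ only subtracts the mean. This gives e) and
\[
\sigma_\infty^2=\frac{\operatorname{Var}_P(dQ/dP)}{I^2}.
\]
Condition c) is standard. Condition b) holds because $F_\xi$ and $G_\xi$ arise from $F$ and $G$ by an affine change of the argument, $f(x)$ and $xf(x)$ are continuous and vanish at infinity, and $\kappa<\kappa_1$.

For d), consider the functions $(1\vee e^{\kappa x})1_{\{y_\xi\ge x\}}$, with $x\in\R$ and $\xi$ near $\xi_0$. They form a VC-subgraph class with the square integrable envelope $1\vee\exp(\kappa\sup_\xi y_\xi)$. The empirical process and its bootstrap version therefore converge and are asymptotically equicontinuous (van der Vaart and Wellner, 1996, Sections 2.6 and 3.6). As $\xi\to\xi_0$, these functions converge in $L^2(P)$ uniformly in $x$. For $x$ bounded above this follows from the continuity of $F$, and for large $x$ from the envelope. This proves d).

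\begin{remark}
A moment condition cannot be avoided. Choose $E_n$ with $P(E_n)=1/n$, let $0<\epsilon<1-\alpha-\beta$, and put $dP'=(1-\epsilon/n+\epsilon1_{E_n})dP$. The $n$-fold products differ by at most $\epsilon$ in total variation, so Lemma~\ref{le:converse} applies. Also, $\E_Q\log(dQ/dP')=I-Q(E_n)\log(1+\epsilon)+O(1/n)$. For exponential data whose mean is multiplied by $\rho>2$, an upper tail $E_n$ has $Q(E_n)=n^{-1/\rho}$. As $\gamma\to\infty$, every scheme that is guaranteed in the nonparametric model then has a relative loss of order at least $n^{-1/\rho}$.
\end{remark}

\subsubsection{Normal observations with unknown mean and variance}

Let $\mathcal P$ be the normal family and use the parametric bootstrap. Straight lines in the parameter space are paths, and $\Pi$ projects onto the centred quadratic polynomials. Condition a) is clear. In both norms the normal distribution function is continuously differentiable in its parameters. This gives b), and c) and d) follow from the explicit distribution of the sample mean and variance. Condition e) holds because $\psi_\gamma$ is positively correlated with $y$.

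For unit variance, $I^2\sigma_\infty^2$ equals $\Delta^2+\Delta^4/2$ here and $e^{\Delta^2}-1$ in Section~\ref{sec:np}. For large targets, giving up the normality assumption therefore multiplies the required sample size by $1.15$ if $\Delta=1$ and by $4.5$ if $\Delta=2$.

\section{Regression models}\label{sec:reg}

Now each observation consists of a response $Y$ and a row vector $X$ of covariates with $\E X^TX$ nonsingular. Pairs are resampled with replacement. The paths and the arguments for d) and e) carry over from Section~\ref{sec:np}, since the sets $\{y_\xi\ge x\}$ below are built from half-spaces. Condition c) is standard for least squares and maximum likelihood estimators. It remains to check a), b) and the envelope.

\subsection{Linear models}

Let $Y=X\xi_0+\epsilon$ and $y_\xi=Y-X\xi-\Delta/2$, where $\epsilon$ is independent of $X$ and centred with finite variance. Suppose that $\epsilon-\Delta/2$ satisfies a) with an exponent $\kappa_1>2\kappa$, and that $\E e^{\delta\|X\|}<\infty$ for some $\delta>0$. The envelope is then square integrable for $\xi$ close enough to $\xi_0$.

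We have $F_\xi(x)=\E F(x+X(\xi-\xi_0))$. The ratio $\|F(\cdot+r)-F-rf\|_\kappa/|r|$ is $O(e^{\kappa|r|})$ and tends to $0$ with $r$. Dominated convergence gives b) for $F_\xi$, and the same argument applies to $G_\xi$. Thus Theorem~\ref{th:main} holds.

\subsection{Logistic regression}

Let $Y$ be binary, with log odds $X\xi_0$ in control and $X\xi_0+\Delta$ out of control. The log likelihood ratio is $y_\xi=Y\Delta-\lambda(X\xi)$, where $\lambda(r)=\log\{(1+e^{r+\Delta})/(1+e^r)\}$ increases from $0$ to $\Delta$. Hence $\theta=1$. The increments are bounded, so the weights in the norms play no role.

Suppose that one covariate is normal, is independent of the others and has a nonzero coefficient, and that the others are bounded. This includes the design simulated by Gandy and Kval\o y. Then $X\xi_0$ has a continuous positive density with Gaussian tails. Since $1/\lambda'(r)=O(e^{|r|})$, condition a) follows.

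Both $F_\xi(x)$ and $G_\xi(x)$ are sums of two probabilities $\Prob(Y=j,\,X\xi>r_j(x))$, with continuous $r_j:\R\to[-\infty,\infty]$. Integrating over the normal covariate first shows that their gradients in $\xi$ are jointly continuous in $\xi$ and $r_j\in[-\infty,\infty]$. This gives b), and Theorem~\ref{th:main} holds.

\section{Multivariate observations}\label{sec:multi}

Let the observations be $N_p(\mu,\mathrm{Id})$ in control and $N_p(\mu+\delta,\mathrm{Id})$ out of control, where $\mu$ and $\delta$ are unknown and $\|\delta\|\ge\Delta$. The case $p=1$ is two-sided monitoring. Let $\bar w$ be the infimum, over all guaranteed schemes, of the supremum of $w_\beta$ over $\mu$ and $\delta$.

Let $\varepsilon\sim N_p(0,\mathrm{Id})$ and let $e$ be a unit vector. Denote by $r_0$ the $(1-\alpha)$-quantile of $\|\varepsilon\|$ and by $r_1$ the $\beta$-quantile of $\|\varepsilon+\sqrt n\Delta e\|$. Put
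\[
\Delta_n=(r_1-r_0)/\sqrt n .
\]
Below, $W^*(\cdot,\gamma)$ refers to the univariate normal family.

\begin{theorem}\label{th:multi}
Let $\alpha,\beta<1/4$ and $n,p\ge1$. If $\Delta_n<0$, then $\bar w\ge\gamma$. If $\Delta_n>0$, then, with $\rho=\sqrt p+\sqrt{2\log(2\gamma)}$,
\[
W^*(\Delta_n,\gamma)\le\bar w\le\frac{\lceil(\rho+\sqrt\rho)^2/\Delta_n^2\rceil}{\Phi(\sqrt\rho)} .
\]
In particular, $\bar w\sim2(\log\gamma)/\Delta_n^2$ as $\gamma\to\infty$.
\end{theorem}

Lemma~\ref{le:converse} does not see the dimension, so the proof in Appendix~\ref{app:multi} needs a different lower bound.

The norm of a normal vector with identity covariance has variance at most $1$. Hence
\[
\Delta_n=\sqrt{\Delta^2+p/n}-\sqrt{p/n}+O(n^{-1/2}),
\]
with a constant depending only on $\alpha$ and $\beta$. For large $p$, the central limit theorem shows that $\Delta_n$ changes sign at $n\Delta^2\sim(z_\alpha+z_\beta)\sqrt{2p}$. In the range $\sqrt p\ll n\Delta^2\ll p$, detection is possible, but estimation multiplies the delay for large targets by about $4p/(n\Delta^2)$.

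\section{Conclusions and discussion}\label{sec:disc}

In the settings considered here, the loss of speed that comes with a guaranteed in-control performance is caused by the lack of data and not by the bootstrap adjustment. Theorems~\ref{th:exact}, \ref{th:main} and \ref{th:multi} therefore give sample size requirements that hold for every scheme. For example, to lose at most a fraction $\epsilon$ of a normal shift one needs $n\ge(z_\alpha+z_\beta)^2/(\epsilon\Delta)^2$, whatever the target.

The results have limits. Exact optimality is proved only for the families of Section~\ref{sec:loc}. Theorem~\ref{th:main} is asymptotic in $n$, and the bounds in Theorem~\ref{th:multi} meet only as $\gamma\to\infty$. Our delay criteria concern either the worst case or an immediate change, so updating the estimates may still reduce the average delay for late changes. Survival models and autocorrelated data are not covered.

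\appendix

\section{Proofs of the exact results}\label{app:exact}

Call a chart \emph{monotone} if increasing an observation never postpones its signal. The optimal CUSUM chart $\tau^\delta$ for $P_0$ against $P_\delta$ is monotone.

\begin{lemma}\label{le:basic}
On $(0,\infty)$, the function $\beta_n(u)=\beta_n(P_u,P_0)$ is continuous and decreases strictly from $1-\alpha$ to $0$. The function $W^*(\cdot,\gamma)$ is nonincreasing, lower semicontinuous and at most $\gamma$.
\end{lemma}

\begin{proof}
The most powerful test rejects $P_u$ when $\sum_i\ell_u(X_{-i})\le k_u$. The statistic is continuous in $u$. Its distribution function is continuous, and strictly increasing on its range. So $k_u$ and $\beta_n(u)$ are continuous. The limits hold because the total variation distance between $P_u$ and $P_0$ tends to $0$ and to $1$. If $u'>u$, the same test has size less than $\alpha$ under $P_{u'}$. Raising $k_u$ until the size is $\alpha$ strictly lowers the type II error, so $\beta_n(u')<\beta_n(u)$.

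Monotonicity of $\tau^\delta$ shows that $W^*$ is nonincreasing and at most $\gamma$. Let $\delta_j\to\delta>0$, with optimal thresholds $c_j$. These are bounded, since $c_j\le\log\gamma$ and $P_0(\ell_{\delta_j}\ge c_j)\le1/\gamma$. Consider any subsequence with $c_j\to c$. Couple the observations by translation. As the statistic in \eqref{eq:cusum} has no atoms, the run lengths converge almost surely, in and out of control. They have uniformly geometric tails, so their means converge. The limiting chart has ARL $\gamma$, and its delay $\lim W^*(\delta_j,\gamma)$ is therefore at least $W^*(\delta,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Write $h=h_n$. For $0<u<h$ we have $\beta_n(P_{\mu+u},P_\mu)>\beta$. By Lemma~\ref{le:converse},
\[
w_\beta(P_\mu,P_{\mu+\Delta})\ge W^*(P_{\mu+u},P_{\mu+\Delta},\gamma).
\]
If $h>\Delta$, the choice $u=\Delta$ gives b). If $h<\Delta$, let $u\uparrow h$ and use lower semicontinuity to get the bound in a).

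The map $m\mapsto\sum_i\ell_h(X_{-i}-m)$ is continuous and strictly decreasing. Its range is $(n\inf\ell_h,n\sup\ell_h)$, which contains $k$. So $\tilde\mu$ is well defined, and
\begin{equation}\label{eq:huber}
\begin{aligned}
\Prob_{P_\mu}(\mu\le\tilde\mu+h)&=\Prob_{P_h}\Bigl(\sum_i\ell_h(X_{-i})\ge k\Bigr)=1-\alpha,\\
\Prob_{P_\mu}(\tilde\mu\le\mu)&=\Prob_{P_0}\Bigl(\sum_i\ell_h(X_{-i})\le k\Bigr)=1-\beta .
\end{aligned}
\end{equation}
Algorithm~\ref{alg} applies the monotone chart $\tau^{\Delta-h}$ to $X_t-\tilde\mu-h$. On the first event, the in-control location of these variables is at most $0$, so the ARL is at least $\gamma$. On the second, their out-of-control location is at least $\Delta-h$, so the delay is at most $W^*(\Delta-h,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rl}]
Put $\delta=\Delta-h_n$ and $R_t=\sum_{i=1}^t\ell_\delta(X_i)$. We first show that for any chart $\tau$, possibly randomised, there is a monotone chart with the same distribution under $P_0$ that is stochastically no larger under $P_\delta$. Related facts are known in sequential testing (Brown et al., 1979).

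Let $\tau'=\inf\{t:R_t\ge k_t\}$, where $k_t\in[-\infty,\infty]$ is chosen recursively so that $P_0(\tau'=t)=P_0(\tau=t)$. This is possible because $R_t$ has no atoms. We claim that
\[
P_0(\tau'>t,R_t>z)\le P_0(\tau>t,R_t>z)\qquad\text{for all }z .
\]
This is trivial for $t=0$. If it holds for $t-1$, then adding an independent increment gives $P_0(\tau'\ge t,R_t>z)\le P_0(\tau\ge t,R_t>z)$. Hence
\[
P_0(\tau'>t,R_t>z)=\bigl(P_0(\tau'\ge t,R_t>z)-P_0(\tau=t)\bigr)^+\le P_0(\tau>t,R_t>z).
\]
Since $P_\delta(\tau>t)=\E_{P_0}[e^{R_t};\tau>t]$, the assertion follows.

If b) holds, we may thus take the chart to be monotone. Applying it to $X_t-\tilde\mu-h_n$ gives a), by \eqref{eq:huber}.

Now assume a) and let $0<u<h_n$. As in Lemma~\ref{le:converse}, under $P_0$ the chart $\tau_D$ is safe at $u$ with probability greater than $\beta$. So some realisation is both safe at $u$ and fast at $\Delta$. Translating it gives a chart $\tau_u$ that is safe at $0$ and fast at $\Delta-u$. Along some sequence $u\uparrow h_n$, each indicator $1_{\{\tau_u\le t\}}$ has a weak$^*$ limit $\phi_t\in L^\infty(\R^t)$, and $0\le\phi_t\le\phi_{t+1}\le1$. Stop as soon as $\phi_t$ exceeds an independent uniform variable. This randomised chart is safe at $0$. It is fast at $\delta$ because $P_{\Delta-u}\to P_\delta$ in total variation. The first step removes the randomisation.
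\end{proof}

\section{Proof of the main theorem}\label{app:main}

For any increment distribution $F$ with mass on $(0,\infty)$, let $U_{F,c}$ be the occupation measure of the chart. Its total mass is $L(F,c)$. Let $\nu_{F,c}$ be the image of $U_{F,c}\otimes U_{F,c}/L(F,c)$ under $(s,s')\mapsto c-s-s'$.

Now let $F$ and $G$ be as in Theorem~\ref{th:main}, and put $m=\int x\,dG=I/\theta$. For $c\in(0,\infty]$ define
\[
(\lambda_0,\lambda_1)=\begin{cases}(\nu_{F,c}/c,\ \nu_{G,c}),&c<\infty,\\ (\theta e^{\theta x}dx/m,\ dx/m),&c=\infty.\end{cases}
\]
Put $A(H)=\int H\,d\lambda_0$ and $B(H)=\int H\,d\lambda_1$, and let $a=A(xf(x))$ and $b=B(xe^{\theta x}f(x))$.

Write $H_n\to_0H$ if $H_n\to H$ uniformly and $\|H_n\|_{\kappa'}$ is eventually bounded for some $\kappa'>\theta$. Define $H_n\to_1H$ in the same way with $\|\cdot\|_*$. The next lemma is proved in Appendix~\ref{app:diff}.

\begin{lemma}\label{le:diff}
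Assume condition a). Let $c_n\to c\in(0,\infty]$ and $t_n\downarrow0$. Let $H,K$ be continuous functions and $F_n,F_n',G_n$ distribution functions.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] If $F_n-F\to_00$, then $c_n^{-1}\log L(F_n,c_n)$ tends to $c^{-1}\log L(F,c)$, read as $\theta$ if $c=\infty$. If also $(F_n'-F_n)/t_n\to_0H$, then
\[
\log L(F_n',c_n)-\log L(F_n,c_n)=c_nt_n(A(H)+o(1)).
\]
\item[(ii)] If $(F_n-F)/t_n\to_0H$, $(G_n-G)/t_n\to_1K$ and $v_n\to v$, then
\begin{align}
\log L(F_n,c_ne^{t_nv_n})-\log L(F,c_n)&=c_nt_n(A(H)+av+o(1)),\label{eq:e0}\\
\log L(G_n,c_ne^{t_nv_n})-\log L(G,c_n)&=t_n(B(K)+bv+o(1)).\label{eq:e1}
\end{align}
\item[(iii)] Both $a$ and $b$ are positive. If $c=\infty$, then $(a,b)=(\theta,1)$. Otherwise $a=\partial_c\log L(F,c)$ and $b=c\,\partial_c\log L(G,c)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $L(F,\cdot)$ increases continuously and strictly from $1/P(y>0)$ to $\infty$. So $c_n=c(F,\gamma_n)$ tends to some $c\in(0,\infty]$. For large $n$ we have $L(F,c_n)=\gamma_n$, and $W_n^*=L(G,c_n)$ by Moustakides' theorem.

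Put $t_n=n^{-1/2}$ and $\tilde A=(b/a)A$. By \eqref{eq:psi}, $\psi_\gamma=(b/a)\lambda_0((-\infty,y])$. Fubini's theorem gives, for every score $g$,
\begin{equation}\label{eq:fub}
\tilde A(Z)\sim N(0,\sigma_\gamma^2),\qquad\tilde A(H_g)=-\E_P[g\psi_\gamma],\quad\text{where }H_g(x)=\E_P[g1_{\{y<x\}}].
\end{equation}

\emph{Step 1: moving along a path.} Let $(P_u)$ be a path with score $g$, and let $u\to0$. Suppose that $Y_u\to y$ in $P$-probability, and that $e^{2\kappa Y_u}$ has bounded expectation under $P$ and $P_u$. Then
\begin{equation}\label{eq:path}
P(Y_u<\cdot)-F\to_00,\qquad\{P_u(Y_u<\cdot)-P(Y_u<\cdot)\}/u\to_0H_g .
\end{equation}
Indeed, $r_u=dP_u/dP$ satisfies $(r_u-1)/u\to g$ in $L^1(P)$. Since $F$ is continuous, both limits are uniform. The first tail bound is Markov's inequality. The second follows from
\[
\bigl|\E_P[(r_u-1)1_{\{Y_u\ge x\}}]\bigr|\le\|\sqrt{r_u}-1\|_2\,\|(\sqrt{r_u}+1)1_{\{Y_u\ge x\}}\|_2=O(ue^{-\kappa x}).
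\]

\emph{Step 2: errors in $\xi$ have no first-order effect.} If $(F_n-F)/t_n\to_0H$ with $H$ continuous, then \eqref{eq:e0} and monotonicity in the threshold give
\begin{equation}\label{eq:thr}
\log c(F_n,\gamma_n)=\log c_n-t_n(\tilde A(H)/b+o(1)).
\end{equation}
Fix $\zeta\in\R^d$ and put $\xi=\xi_0+t_n\zeta$. The chart with increments $y_\xi$ and threshold $c(F_\xi,\gamma_n)e^{1/n}$ has ARL at least $\gamma_n$. Its delay is therefore at least $W_n^*$. By \eqref{eq:e1} and \eqref{eq:thr}, $B(\dot G\zeta)-\tilde A(\dot F\zeta)\ge0$. This expression is linear in $\zeta$, so
\begin{equation}\label{eq:orth}
B(\dot G\zeta)=\tilde A(\dot F\zeta)\qquad\text{for all }\zeta .
\end{equation}

\emph{Step 3: the adjusted chart.} The expansions \eqref{eq:e0}, \eqref{eq:e1} and \eqref{eq:thr} hold along all convergent sequences. They therefore hold with $o_P(1)$ remainders for asymptotically tight random arguments with continuous limits. This follows by passing to subsequences and applying the extended continuous mapping theorem (van der Vaart and Wellner, 1996, Theorem 1.11.1).

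By b)--d) and \eqref{eq:thr},
\[
\sqrt n\bigl(\log c(\hat F^*_{\hat\xi^*},\gamma_n)-\log c(\hat F_{\hat\xi^*},\gamma_n)\bigr)=-\tilde A(Z_n^*)/b+o_P(1).
\]
So $\sqrt n\,p^*_\alpha\to-z_\alpha\sigma_\gamma/b$ in probability. With $\zeta_n=\sqrt n(\hat\xi-\xi_0)$, another application of \eqref{eq:thr} gives
\begin{equation}\label{eq:chat}
b\sqrt n\log(\hat c/c_n)=z_\alpha\sigma_\gamma-\tilde A(Z_n)-\tilde A(\dot F\zeta_n)+o_P(1).
\end{equation}
We have $W(Q;\hat\tau)=L(G_{\hat\xi},\hat c)$. Hence \eqref{eq:e1} and \eqref{eq:orth} yield
\[
\sqrt n\log(W(Q;\hat\tau)/W_n^*)=z_\alpha\sigma_\gamma-\tilde A(Z_n)+o_P(1),
\]
which proves (ii).

Now let $u=vt_n$. By contiguity, \eqref{eq:chat} remains true under $P_u$. By Le Cam's third lemma, $Z_n-vH_g$ then converges in distribution to $Z$. By \eqref{eq:path}, the increments of $\hat\tau$ have, under $P_u$, the distribution function $F+t_n(\dot F\zeta_n+vH_g+o_P(1))$. So \eqref{eq:e0} gives
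\[
\log\ARL(P_u;\hat\tau)-\log\gamma_n=(a/b)c_nt_n\bigl(z_\alpha\sigma_\gamma-\tilde A(Z_n-vH_g)+o_P(1)\bigr).
\]
Together with e), this proves (i).

\emph{Step 4: the lower bound.} Let $0<v<z_\alpha+z_\beta$ and $0<s<\sigma_\gamma$. Choose a path whose score satisfies $\E_Pg^2=1$ and $\E_P[g\psi_\gamma]>s$. Put $u=vt_n$. Let $\tau'$ be the optimal chart for $(P_u,Q,\gamma_n)$, with increments $y^u$ and threshold $c_n'$. Let $F_n$ and $F_n'$ be the distributions of $y^u$ under $P$ and $P_u$.

By \eqref{eq:path}, Lemma~\ref{le:diff}(i) applies to these distributions. Using its first part at the thresholds $c_ne^{\pm\epsilon}$ shows that $c_n'/c_n\to1$. Since $L(F_n',c_n')=\gamma_n$, its second part and \eqref{eq:fub} give
\[
\log\ARL(P;\tau')=\log\gamma_n+(a/b)c_nu\,(\E_P[g\psi_\gamma]+o(1)).
\]
By \eqref{eq:e0}, this eventually exceeds $\log L(F,c_ne^{us/b})$. Moustakides' theorem for $(P,Q)$ and \eqref{eq:e1} now show that
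\[
W^*(P_u,Q,\gamma_n)=W(Q;\tau')\ge L(G,c_ne^{us/b})=W_n^*\bigl(1+t_n(vs+o(1))\bigr).
\]
For the schemes in (iii), the test that accepts $P_u$ when $\ARL(P_u;\tau_D)\ge\gamma_n$ has asymptotic level $\alpha$. By local asymptotic normality and the Neyman--Pearson lemma, its acceptance probability under $P$ has lower limit at least $\Phi(z_\alpha-v)>\beta$. As in Lemma~\ref{le:converse}, $w_\beta(P,Q)\ge W^*(P_u,Q,\gamma_n)$ for large $n$. Finally, let $v\uparrow z_\alpha+z_\beta$ and $s\uparrow\sigma_\gamma$.
\end{proof}

\section{Differentiability uniformly in the threshold}\label{app:diff}

We first derive an exact formula for the change of the ARL, and then find its limit for large thresholds. Throughout, $R_t=Y_1+\dots+Y_t$.

\subsection{An identity for the average run length}

Let $V(x)$ be the ARL of the chart started at $x^+$ if $x<c$, and put $V(x)=0$ for $x\ge c$.

\begin{lemma}\label{le:id}
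Let $F$ and $F'$ be any distributions with mass on $(0,\infty)$. Under $F$ we have $V(x)=U_{F,c}([0,c-x))$. Moreover,
\begin{equation}\label{eq:id}
L(F',c)-L(F,c)=\iint(F'-F)(c-s-s')\,U_{F,c}(ds)\,U_{F',c}(ds').
\end{equation}
Consequently, $\log L(F',c)-\log L(F,c)=\int(F'-F)\,d\nu_{F'',c}$ for some mixture $F''$ of $F$ and $F'$.
\end{lemma}

\begin{proof}
The first claim is a duality in the spirit of Siegmund (1976). Started at $x\in[0,c)$, the chart equals $\max(S_t,x+R_t)$. It has not signalled by time $t$ if and only if
\[
\max_{0\le i\le j\le t}(R_j-R_i)<c\qquad\text{and}\qquad\max_{0\le j\le t}R_j<c-x .
\]
Reversing $Y_1,\dots,Y_t$ leaves the first maximum unchanged and turns the second into $S_t$. Summing the probabilities over $t$ gives the claim, which is trivial for other $x$.

For $s\in[0,c)$ we have $\int V(s+x)F(dx)=V(s)-1$. Run the chart under $F'$, sum $V(S_{t+1})-V(S_t)$ over $t<\tau$, and take expectations. This gives
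\[
-L(F,c)=\iint V(s'+x)\,(F'-F)(dx)\,U_{F',c}(ds')-L(F',c).
\]
Inserting the formula for $V$ yields \eqref{eq:id}.

Along $F_r=F+r(F'-F)$, $0\le r\le1$, the run lengths have uniformly geometric tails. So $U_{F_r,c}$ is continuous in total variation. By \eqref{eq:id}, $\partial_r\log L(F_r,c)=\int(F'-F)\,d\nu_{F_r,c}$. The mean value theorem completes the proof.
\end{proof}

\subsection{Large thresholds}

\begin{lemma}\label{le:pos}
Let $G_n\to G$ weakly with bounded second moments, where $G$ has a density and mean $m>0$. Let $c_n\to\infty$. Then $\nu_n=\nu_{G_n,c_n}$ converges vaguely to $dx/m$. Moreover, $\sup_x\nu_n([x,x+1])$ and $U_{G_n,c_n}(\{0\})$ are bounded for large $n$.
\end{lemma}

\begin{proof}
Write $U=U_{G_n,c_n}$, and let $m_n\to m$ be the mean of $G_n$. The chart started at $x\ge0$ lies between $x+R_t$ and $x+R_t+\sup_j(-R_j)$. The expected overshoot of $R_t$ over any positive level is at most $\E Y_1^2/m_n$ (Lorden, 1970). Also, $\E\sup_j(-R_j)\le\operatorname{Var}(Y_1)/(2m_n)$ (Kingman, 1962). By Wald's identity, $V(x)-(c_n-x)/m_n$ is bounded, uniformly in $x\in[0,c_n]$ and in large $n$. By Lemma~\ref{le:id}, there is thus a constant $C$ with
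\[
\bigl|U(J)-|J|/m_n\bigr|\le C\qquad\text{for all intervals }J\subset[0,c_n).
\]
This bounds $U(\{0\})$ and gives $L(G_n,c_n)\sim c_n/m$. Now $\nu_n(J)$ is the average of $U(c_n-s-J)$ over $s\sim U/L(G_n,c_n)$. Hence $\nu_n(J)\le|J|/m_n+C$ for all intervals $J$. For fixed bounded $J$ we also get $\liminf\nu_n(J)\ge|J|/m-C$.

Let $\nu$ be a vague subsequential limit. By these bounds, it suffices to show that $\nu$ is translation invariant. The measures $U$ and $U*G_n$ agree on $(0,c_n)$ and have the same total mass. Their difference therefore has total variation at most $2U(\{0\})\le2C$. For continuous $\phi$ with compact support, put $\chi_n(z)=\int\phi(x-z)\nu_n(dx)$. Replacing one factor $U$ in $\nu_n$ by $U*G_n$ shows that
\[
\chi_n(z)-\int\chi_n(z+x)G_n(dx)=O(1/c_n).
\]
The $\chi_n$ are uniformly bounded and uniformly equicontinuous. So their limit satisfies $\chi(z)=\int\chi(z+x)G(dx)$. By the Choquet--Deny theorem (Feller, 1971, Section XI.9), bounded uniformly continuous solutions of this equation are constant when $G$ is not arithmetic. Hence $\nu$ is translation invariant.
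\end{proof}

Now let $F$ satisfy a), and suppose that $F_n-F\to_00$. The moment generating functions converge on $(0,\kappa')$ for some $\kappa'>\theta$. So for large $n$ there are $\theta_n\to\theta$ such that $\tilde F_n(dx)=e^{\theta_nx}F_n(dx)$ is a probability measure. These measures converge weakly to $G$ and have uniformly exponential tails.

\begin{lemma}\label{le:neg}
In this situation, if $c_n\to\infty$, then $\log L(F_n,c_n)=\theta_nc_n+O(1)$ and
\[
\nu_{F_n,c_n}(dx)=k_ne^{\theta_nx}\nu_{\tilde F_n,c_n}(dx),\qquad\text{where }k_n/c_n\to\theta .
\]
\end{lemma}

\begin{proof}
A tilde denotes quantities under $\tilde F_n$. Let $N=\inf\{t\ge1:R_t\notin(0,c_n)\}$, $\mathcal A=\{R_N\ge c_n\}$, $q=\Prob(\mathcal A)$ and $L=L(F_n,c_n)$. Decomposing the run into independent cycles gives
\[
U=q^{-1}\sum_{t\ge0}\Prob(R_t\in\cdot\,,N>t),\qquad L=\E N/q .
\]
So $U(ds)$ is proportional to $e^{-\theta_ns}\tilde U(ds)$. This proves the formula for some constant $k_n$.

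To find $k_n$, we integrate $1-F_n$. On $\{N>t\}$, $V(R_{t+1})$ is the conditional expectation of $N-t-1+L1_{\mathcal A^c}$ given $Y_1,\dots,Y_{t+1}$. By Lemma~\ref{le:id},
\begin{equation}\label{eq:norm}
\int(1-F_n)\,d\nu_{F_n,c_n}=\frac1q\sum_{t\ge0}\E\Bigl[1-\frac{V(R_{t+1})}L;\,N>t\Bigr]=\E[N\mid\mathcal A]-\frac{\E N(N-1)}{2\E N}.
\end{equation}
We have $\Prob(N>t)\le(\int e^{\theta x/2}dF_n)^t$, and the integral has a limit below $1$. So $\E N$ and the last term of \eqref{eq:norm} are bounded.

Let $T$ be the first time at which $R_t\ge c_n$, and put $\Gamma=e^{-\theta_n(R_T-c_n)}1_{\mathcal A}\le1$. On $\mathcal A$ we have $N=T$. A change of measure gives
\[
q=e^{-\theta_nc_n}\tilde{\E}\Gamma,\qquad\E[N\mid\mathcal A]=\tilde{\E}[T\Gamma]/\tilde{\E}\Gamma .
\]
By Lemma~\ref{le:pos}, $\tilde q=1/\tilde U(\{0\})$ is bounded away from $0$. The overshoot $R_T-c_n$ has bounded mean under $\tilde F_n$. So $\tilde{\E}\Gamma$ is bounded away from $0$, which proves the claim about $\log L$. Let $m_n$ be the mean of $\tilde F_n$. Wald's second identity and the overshoot bound give $\tilde{\E}|T-c_n/m_n|=O(\sqrt{c_n})$. Hence \eqref{eq:norm} is asymptotic to $c_n/m$.

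On the other hand, Lemma~\ref{le:pos} shows that \eqref{eq:norm} divided by $k_n$ tends to
\[
\frac1m\int(1-F(x))e^{\theta x}dx=\frac1{\theta m}.
\]
Thus $k_n/c_n\to\theta$.
\end{proof}

\subsection{Proof of Lemma~\ref{le:diff}}

Let $H$ and $K$ be continuous. Suppose that $F_n-F\to_00$, $H_n\to_0H$, $G_n-G\to_10$ and $K_n\to_1K$. We claim that
\begin{equation}\label{eq:lim}
c_n^{-1}\int H_n\,d\nu_{F_n,c_n}\to A(H),\qquad\int K_n\,d\nu_{G_n,c_n}\to B(K).
\end{equation}
If $c=\infty$, this follows from Lemmas~\ref{le:pos} and \ref{le:neg}. The uniform bound on unit intervals and the bounds on the norms control the tails. If $c<\infty$, couple the increments so that they converge almost surely. Since $F$ and $G$ have no atoms, the limiting chart almost surely never equals $c$. The run lengths have uniformly geometric tails. So the occupation measures converge weakly, which gives \eqref{eq:lim}. These arguments also prove the first claim of (i). The second follows from \eqref{eq:lim} and the last statement of Lemma~\ref{le:id}.

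For (ii), note that $L(F_n,c_ne^r)=L(F_n(e^r\cdot),c_n)$. The functions $H(x)$ and $xf(x)$ are continuous and vanish at $\pm\infty$. Therefore
\[
\{F_n(e^{t_nv_n}x)-F(x)\}/t_n\to_0H(x)+vxf(x).
\]
The density $e^{\theta x}f(x)$ of $G$ has exponential tails, and in the same way
\[
\{G_n(e^{t_nv_n}x)-G(x)\}/t_n\to_1K(x)+vxe^{\theta x}f(x).
\]
Lemma~\ref{le:id} and \eqref{eq:lim} now give \eqref{eq:e0} and \eqref{eq:e1}.

In (iii), the values for $c=\infty$ follow from $m=\int xe^{\theta x}f(x)dx$. For $c<\infty$, the formulas follow from (ii) with $H=K=0$. Raising the threshold by $\epsilon$ prolongs the run at least when $S_\tau<c+\epsilon$. Hence
\[
\partial_cL(F,c)\ge\int f(c-s)\,U_{F,c}(ds).
\]
The integral is positive, because $f>0$ on $(0,\eta)$ and $U_{F,c}$ charges every subinterval of $(0,c)$. The same argument applies to $G$. \qed

\section{Proof for multivariate observations}\label{app:multi}

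Put $\lambda=\sqrt n\Delta$. In this appendix, $F_0$ and $F_1$ are the distributions of $\|\varepsilon\|$ and $\|\varepsilon+\lambda e\|$, with densities $f_0$ and $f_1$. The next lemma says that, among separated sets, $[0,r_0]$ and $(r_1,\infty)$ are extremal.

\begin{lemma}\label{le:iso}
Let $\alpha,\beta\le1/4$, $h=r_1-r_0>0$ and $k=f_1(r_1)/f_0(r_0)$. Let $A,B\subset[0,\infty)$ be measurable, with $|r-r'|>h$ for all $r\in A$ and $r'\in B$. Then
\[
kF_0(A)+F_1(B)\le k(1-\alpha)+1-\beta .
\]
\end{lemma}

\begin{proof}
We have $f_0(r)\propto r^{p-1}e^{-r^2/2}$ and $f_1(r)\propto f_0(r)\Psi(\lambda r)$. Here $\Psi$ is the moment generating function of one coordinate of a uniform unit vector. It is log-convex, and increasing on $[0,\infty)$. It also equals $\prod_i(1+x^2/j_i^2)$, where the $j_i$ are the positive zeros of the Bessel function $J_{p/2-1}$. So $(\log f_i)'(r)/r$ is nonincreasing, and $f_i$ is unimodal with mode $M_i\ge\sqrt{p-1}$.

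Let $\varphi$ be the standard normal density. The Gaussian isoperimetric inequality (Borell, 1975), applied to balls, gives $f_i(r)\ge\varphi(\Phi^{-1}(F_i([0,r])))$. In particular, $f_i(M_i)\ge\varphi(0)$. We first show that
\begin{equation}\label{eq:three}
r_0\ge M_0,\qquad r_1\le M_1,\qquad\beta\le k(1-\alpha).
\end{equation}

Let $p\ge2$. Since $\log\Psi$ is convex and $M_i\ge\sqrt{p-1}\ge1$, we have for $0\le u<1$
\[
\log\frac{f_i(M_i-u)}{f_i(M_i)}\ge-\frac{u^2}2-(p-1)\sum_{j\ge2}\frac{u^j}{jM_i^j}\ge-\frac{u^2}2+u+\log(1-u).
\]
Integration gives $F_i([0,M_i])\ge(\sqrt{\mathrm e}-1)f_i(M_i)>1/4$. To the right of $M_0$ we have $(\log f_0)''\ge-2$, so $F_0([M_0,\infty))\ge f_0(M_0)\sqrt\pi/2>1/4$. This proves the first two claims. Adding the two bounds for $F_0$ also gives $f_0<0.8$.

For $p=1$ we have $M_0=0$ and $f_0<0.8$. Since $r_1>r_0>1.15$ and $\beta\le1/4$, we must have $\lambda>1.5$. Then $(\log f_1)'(1)=\lambda\tanh\lambda-1>0$, so $M_1>1$. Hence $F_1([0,M_1])\ge\int_0^1\varphi(u)du>1/4$.

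For every $p$, the third claim follows from
\[
f_1(r_1)/\beta\ge\varphi(z_\beta)/\beta>1.27>f_0(r_0)/(1-\alpha).
\]

Now put $g(r)=f_1(r+h)/f_0(r)$. Up to a constant,
\[
\log g(r)=(p-1)\log(1+h/r)-rh+\log\Psi(\lambda(r+h)),
\]
which is convex. We have $g(r_0)=k$, and $g'(r_0)\ge0$ by \eqref{eq:three}. So $g\ge k$ on $[r_0,\infty)$. Since $A+h$ does not meet $B$,
\begin{equation}\label{eq:outer}
kF_0(A\cap(r_0,\infty))+F_1(B\cap(r_1,\infty))\le F_1((r_1,\infty))=1-\beta .
\end{equation}

It remains to prove
\begin{equation}\label{eq:inner}
F_1(B\cap[0,r_1])\le kF_0([0,r_0]\setminus A),
\end{equation}
since \eqref{eq:outer} and \eqref{eq:inner} together give the lemma. If $A$ misses $[0,r_0]$, this is the third claim in \eqref{eq:three}. Otherwise let $s=\sup(A\cap[0,r_0])$. Then
\[
B\cap[0,r_1]\subset([0,s]\setminus A)\cup[s+h,r_1].
\]
On $[0,r_0]$ we have $f_1/f_0\le f_1(r_0)/f_0(r_0)\le k$, because $r_0<r_1\le M_1$. This handles the first set. For the second set we need
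\[
\Theta(s):=kF_0((s,r_0])-F_1([s+h,r_1])=\int_s^{r_0}(k-g)f_0\,dr\ge0 .
\]
By convexity, $\{g\le k\}\cap(0,r_0]$ is an interval ending at $r_0$. So $\Theta$ first increases and then decreases. Finally, $\Theta(r_0)=0$ and $\Theta(0)\ge k(1-\alpha)-\beta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
\emph{Lower bound.} Take a guaranteed scheme and a number $w$ exceeding all its guaranteed delays. Define
\[
A(D)=\{m:\ARL(N_p(m,\mathrm{Id});\tau_D)\ge\gamma\},\qquad B(D)=\{m:W(N_p(m,\mathrm{Id});\tau_D)\le w\}.
\]

Suppose that $\Delta_n<0$ and $w<\gamma$. Then $A(D)$ and $B(D)$ are disjoint. The test that rejects $\mu=0$ when $0\in B(D)$ has level $\alpha$, and power at least $1-\beta$ whenever $\|\mu\|=\Delta$. Against the uniform mixture over this sphere the $\chi^2$ test is most powerful. Its power is $F_1((r_0,\infty))<1-\beta$, a contradiction.

Suppose that $\Delta_n>0$ and $w<W^*(\Delta_n,\gamma)$. By Lemma~\ref{le:basic}, there is $\delta'>\Delta_n$ with $W^*(\cdot,\gamma)>w$ on $[0,\delta']$. By Moustakides' theorem, the optimal delay between two mean vectors $m$ and $m'$ is $W^*(\|m-m'\|,\gamma)$. So points of $A(D)$ and $B(D)$ are more than $\delta'$ apart.

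We now average over locations, as in the Hunt--Stein theorem. Write $D=(\hat\mu,R)$, where $R$ is independent of the sample mean $\hat\mu$ and has a distribution free of $\mu$. Put $A'(x,R)=\sqrt n(A(x,R)-x)$, and define $B'$ likewise. Let $\varepsilon_0=\varepsilon$ and $\varepsilon_1=\varepsilon+\lambda e$, with $e$ now uniform on the unit sphere. Use the guarantee at $\mu=m$ and the delay bound at $\mu=m-\Delta e$. For every $m$ this gives
\[
\Prob\bigl(\varepsilon_0\in A'(m-\varepsilon_0/\sqrt n,R)\bigr)\ge1-\alpha,\qquad\Prob\bigl(\varepsilon_1\in B'(m-\varepsilon_1/\sqrt n,R)\bigr)\ge1-\beta .
\]
Let $m$ be uniform on a cube whose side tends to infinity. Then the laws of $(m-\varepsilon_i/\sqrt n,\varepsilon_i)$ and $(m,\varepsilon_i)$ differ by $o(1)$ in total variation.

Both $\varepsilon_i$ are spherically symmetric. Intersect $A'(m,R)$ and $B'(m,R)$ with the same uniformly chosen ray. This gives random sets $A,B\subset[0,\infty)$ whose points are more than $\sqrt n\delta'$ apart, with
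\[
\E F_0(A)\ge1-\alpha-o(1),\qquad\E F_1(B)\ge1-\beta-o(1).
\]
Choose $\alpha'\in(\alpha,1/4)$ and $\beta'\in(\beta,1/4)$ so close to $\alpha$ and $\beta$ that the corresponding $h$ is below $\sqrt n\delta'$. Lemma~\ref{le:iso} for $(\alpha',\beta')$ contradicts the last display.

\emph{Upper bound.} Let $d=\lceil(\rho+\sqrt\rho)^2/\Delta_n^2\rceil$. Signal at the first $t\ge d$ at which the average of the last $d$ observations is further than $r_0/\sqrt n+\rho/\sqrt d$ from $\hat\mu$.

With probability $1-\alpha$ we have $\|\mu-\hat\mu\|\le r_0/\sqrt n$. In that case each in-control window signals with probability at most $\Prob(\|\varepsilon\|>\rho)\le1/(2\gamma)$, by Gaussian concentration. So $\Prob(\tau\le t\mid D)\le t/(2\gamma)$, and the ARL is at least $\gamma$.

With probability at least $1-\beta$ we have $\|\mu+\delta-\hat\mu\|\ge r_1/\sqrt n$. In that case, project onto the direction of $\mu+\delta-\hat\mu$. Each window after the change signals with probability at least $\Phi(\sqrt d\Delta_n-\rho)\ge\Phi(\sqrt\rho)$. Disjoint windows are independent, so the delay is at most $d/\Phi(\sqrt\rho)$. The last statement of the theorem follows from Lorden's asymptotic formula.
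\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{0pt}}
\item Albers, W. and Kallenberg, W. C. M. (2004). Are estimated control charts in control? \emph{Statistics} 38, 67--79.
\item Bhattacharyya, S. and Ramdas, A. (2026). Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 207--216.
\item Brown, L. D., Cohen, A. and Strawderman, W. E. (1979). Monotonicity of Bayes sequential tests. \emph{Ann. Statist.} 7, 1222--1230.
\item Capizzi, G. and Masarotto, G. (2020). Guaranteed in-control control chart performance with cautious parameter learning. \emph{J. Qual. Technol.} 52, 385--403.
\item Does, R. J. M. M., Goedhart, R. and Woodall, W. H. (2020). On the design of control charts with guaranteed conditional performance under estimated parameters. \emph{Qual. Reliab. Eng. Int.} 36, 2610--2620.
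\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd ed. Wiley.
\item Gandy, A. and Kval\o y, J. T. (2013). Guaranteed conditional performance of control charts via bootstrap methods. \emph{Scand. J. Statist.} 40, 647--668. We refer to the version arXiv:1111.4180.
\item Huber, P. J. (1968). Robust confidence limits. \emph{Z. Wahrsch. Verw. Gebiete} 10, 269--278.
\item Huberts, L. C. E., Goedhart, R. and Does, R. J. M. M. (2022). Improved control chart performance using cautious parameter learning. \emph{Comput. Ind. Eng.} 169, 108185.
\item Jensen, W. A., Jones-Farmer, L. A., Champ, C. W. and Woodall, W. H. (2006). Effects of parameter estimation on control chart properties: a literature review. \emph{J. Qual. Technol.} 38, 349--364.
\item Kingman, J. F. C. (1962). Some inequalities for the queue GI/G/1. \emph{Biometrika} 49, 315--324.
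\item Lorden, G. (1970). On excess over the boundary. \emph{Ann. Math. Statist.} 41, 520--527.
\item Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} 42, 1897--1908.
\item Mei, Y. (2006). Sequential change-point detection when unknown parameters are present in the pre-change distribution. \emph{Ann. Statist.} 34, 92--122.
\item Moustakides, G. V. (1986). Optimal stopping times for detecting changes in distributions. \emph{Ann. Statist.} 14, 1379--1387.
\item Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika} 41, 100--115.
\item Pollak, M. and Siegmund, D. (1991). Sequential detection of a change in a normal mean when the initial value is unknown. \emph{Ann. Statist.} 19, 394--416.
\item Ram, A. and Ramdas, A. (2026). Asymptotically optimal sequential change detection for bounded means. arXiv:2602.05272.
\item Ramdas, A. (2026). Why ARL control (alone) can be meaningless in sequential change detection, and a fix. arXiv:2612.19498.
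\item Saleh, N. A., Zwetsloot, I. M., Mahmoud, M. A. and Woodall, W. H. (2016). CUSUM charts with controlled conditional performance under estimated parameters. \emph{Qual. Eng.} 28, 402--415.
\item Shaer, S., Bar, Y., Prinster, D. and Romano, Y. (2026). Testing for distribution shifts with conditional conformal test martingales. arXiv:2602.13848.
\item Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4, 914--924.
\item Unnikrishnan, J., Veeravalli, V. V. and Meyn, S. P. (2011). Minimax robust quickest change detection. \emph{IEEE Trans. Inform. Theory} 57, 1604--1614.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{list}

\end{document}
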